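\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\tilde M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Pairs of Weyl connections with special holonomy]{Pairs of Weyl connections with special holonomy on compact conformal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nabla$ be a closed non-exact Weyl connection with special holonomy on a compact conformal manifold of dimension $n\ge3$. Belgun, Flamencourt and Moroianu determined when the conformal class contains a metric with special holonomy. We replace the Levi-Civita connection of this metric by an arbitrary Weyl connection $D$, which need not be exact or closed. If $\nabla$ is a locally conformally product (LCP) structure, we prove that $D$ comes from a twisted product structure on the non-flat factor of the universal cover. It follows that a conformal class carries at most $n-1$ LCP structures, and this bound is sharp. We also determine $D$ in the remaining cases, except when $\nabla$ has holonomy $\mathrm U(n/2)$ and $D$ is either non-closed, or non-exact with holonomy $\mathrm U(n/2)$.
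\end{abstract}

\maketitle

\section{Introduction}

The torsion-free connections which preserve a conformal class $[g]$ are known as Weyl connections. Such a connection is \emph{closed} if it is locally the Levi-Civita connection of a metric in $[g]$, and \emph{exact} if this metric can be chosen globally. In dimension $n$, we say that it has \emph{special holonomy} if its holonomy algebra projects onto a proper subalgebra of $\mathfrak{so}(n)$.

A closed non-exact Weyl connection on a compact manifold $M$ lifts to the Levi-Civita connection of an incomplete metric $h$ on the universal cover $\tM$. Kourganoff \cite{Kou} proved that $(\tM,h)$ is flat, irreducible, or a product $\R^q\times N$ with $q\ge1$ and $N$ irreducible and non-flat. The flat case goes back to Fried \cite{Fr}. In the third case, first exhibited by Matveev and Nikolayevsky \cite{MN}, the connection is called a \emph{locally conformally product} (LCP) structure.

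Several papers ask when one conformal class on a compact manifold carries two Weyl connections with special holonomy. Moroianu \cite{M} treated two exact connections. Belgun, Flamencourt and Moroianu \cite{BFM}, building on \cite{MMP}, treated an exact connection together with a closed non-exact one. Non-closed reducible connections have since been studied in the presence of a K\"ahler, Einstein or reducible metric by Moroianu and Pilca \cite{MP1,MP2,MP3}; see also \cite{Ji,Lee}. In all these classification results one of the two connections is exact, which supplies a complete parallel metric and a parallel volume. We remove this hypothesis from the problem of \cite{BFM}.

\begin{prob}\label{prob}
Let $\nabla$ be a closed non-exact Weyl connection with special holonomy on a compact conformal manifold of dimension $n\ge3$. Find all Weyl connections $D\ne\nabla$ of the same conformal class which have special holonomy.
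\end{prob}

Our main result, Theorem \ref{main}, solves this problem for all LCP structures, in every dimension and with no assumption on $D$. It says that $D$ is reducible, that the flat distribution $T\R^q$ lies in a proper $D$-parallel distribution, and that locally
\[
h=g_{\R^q}+g_1+e^{2f}g_2\quad\text{on }\R^q\times N_1\times N_2,\qquad f\in C^\infty(N_1\times N_2).
\]
For closed $D$ this decomposition is global. The results of \cite{BFM} on LCP manifolds correspond to exact $D$, and two of them are used in the proof. As a consequence, distinct LCP structures in one conformal class have orthogonal flat distributions, and there are at most $n-1$ of them (Corollary \ref{count}). The bound is attained in every dimension.

The other holonomies are discussed in Section \ref{irr}, and the outcome is collected in Theorem \ref{cl}. One case of Problem \ref{prob} is not settled here: $\nabla$ has holonomy $\mathrm U(n/2)$, and $D$ is either non-closed, or closed and non-exact with holonomy $\mathrm U(n/2)$. This case cannot occur in odd dimensions.

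The proof in \cite{BFM} relies on the Tashiro--Miyashita theorem \cite{TM} for complete products, which is no longer available. Our substitute is the unimodularity of the homothety group of $(\tM,h)$. It prevents certain geodesics from being incomplete (Lemma \ref{geo}). We borrow from \cite{MP1,MP3} the idea of letting the curvature act on a parallel splitting. The local structure of umbilical hypersurfaces in $\R\times N$, which we rederive, is due to Souam and Van der Veken \cite{SV}.

\section{Preliminaries}

\subsection{Weyl connections}
Let $M$ be a compact connected manifold of dimension $n\ge3$ and let $\Gamma=\pi_1(M)$. The \emph{Lee form} $\theta_g$ of a Weyl connection $\nabla$ with respect to $g$ is defined by $\nabla g=-2\theta_g\otimes g$. From now on $\nabla$ is closed, non-exact, and has special holonomy. Then $\theta_g$ lifts to $d\varphi$, and $\nabla$ lifts to the Levi-Civita connection of $h=\la\cdot,\cdot\ra:=e^{2\varphi}\tilde g$. We have $\gamma^*h=\rho(\gamma)^2h$ for a non-trivial character $\rho$ of $\Gamma$.

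We compute on $(\tM,h)$ and identify vectors with $1$-forms using $h$. Our conventions are $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$ and $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Any Weyl connection $D$ on $M$ has the form
\begin{equation}\label{D}
D_X=\nabla_X+\theta(X)\Id+\theta\wedge X
\end{equation}
for a $\Gamma$-invariant $1$-form $\theta$, and it is closed if and only if $d\theta=0$. Its curvature is
\begin{equation}\label{RD}
\begin{gathered}
R^D_{X,Y}=R_{X,Y}+d\theta(X,Y)\Id+QX\wedge Y+X\wedge QY,\\
QX:=\nabla_X\theta-\theta(X)\theta+\tfrac12|\theta|^2X.
\end{gathered}
\end{equation}
The endomorphism $Q$ is symmetric exactly where $d\theta=0$.

\subsection{Conformal products}
A \emph{splitting} of $D$ is a $D$-parallel orthogonal decomposition $T\tM=T_1\oplus T_2$ with ranks $n_1,n_2\ge1$. Subscripts will denote components. By \cite{BM} (see also \cite{MP1}), a splitting is the same as a local product structure in which
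\begin{equation}\label{loc}
h=e^{2f_1}g_1+e^{2f_2}g_2,\qquad \theta=-d_1f_2-d_2f_1.
\end{equation}
Here $g_i$ and $d_i$ are a metric and the differential on the $i$-th factor, and $f_1,f_2$ are functions on the product. In particular $d\theta$ vanishes on $T_1$ and on $T_2$, so the diagonal blocks of $Q$ are symmetric. From \eqref{D},
\begin{equation}\label{sff}
(\nabla_XY_1)_2=\la X,Y_1\ra\theta_2-\theta(Y_1)X_2,
\end{equation}
and similarly with the indices exchanged. Since $R^D$ preserves the splitting, \eqref{RD} and the pair symmetry of $R$ give
\begin{equation}\label{mixed}
R_{X_1,X_2}=-Q^*X_1\wedge X_2-X_1\wedge Q^*X_2.
\end{equation}

If $n_2=1$, let $\nu$ be a unit section of $T_2$ and put $k:=\theta(\nu)$. Then
\begin{equation}\label{nu}
\nabla_X\nu=-kX+\la X,\nu\ra\theta.
\end{equation}
Conversely, every umbilical foliation of codimension one determines a Weyl connection by this formula. On a leaf of $T_1$, define locally $w>0$ by $d\ln w=-\theta|_{T_1}$. Differentiating \eqref{nu} we get, for $X,Y\in T_1$,
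\begin{equation}\label{cod}
R_{X,Y}\nu=Y(k)X-X(k)Y,\qquad \Hess w+w\la R_{\cdot,\nu}\nu,\cdot\ra\equiv0.
\end{equation}
Here $\Hess$ is the Hessian of the leaf, and $\equiv$ means equality up to a pointwise multiple of the metric of the leaf.

We also recall that a vector field $Z$ with $\nabla Z=\beta\Id$ on a connected Riemannian manifold of dimension $m\ge2$ satisfies
\begin{equation}\label{conc}
(m-1)\,d\beta=-\Ric(Z).
\end{equation}
Thus $Z$ vanishes identically if $Z$ and $\beta$ have a common zero.

\subsection{Holonomy issues}
Let $\mathfrak h\subset\mathfrak{so}(n)$ be the projection of the holonomy algebra of $D$.

\begin{lem}\label{list}
If $D$ has special holonomy, one of the following holds:
\begin{enumerate}
\item[(i)] $D$ is the Levi-Civita connection of an Einstein metric on $\tM$;
\item[(ii)] $\mathfrak h=\mathfrak u(n/2)$, and $D$ is closed if $n\ge6$;
\item[(iii)] $n=4$ and $\mathfrak h\subset\mathfrak{su}(2)$ for one of the orientations;
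\item[(iv)] $D$ has a splitting invariant under a finite index subgroup of $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\mathfrak h$ is irreducible. For closed $D$ we apply the Berger--Simons theorem \cite{Be}. For non-closed $D$ we have $n=4$ by \cite{MS}, so $\mathfrak h$ is $\mathfrak u(2)$ or $\mathfrak{su}(2)$.

Suppose that $\mathfrak h$ is reducible. The group $\Gamma$ permutes the isotypic components, so (iv) holds unless there is only one. In that case a closed $D$ is flat by the local de Rham theorem. If $D$ is not closed, there are only two irreducible summands, because $d\theta$ vanishes on every proper parallel subbundle. They are isomorphic, so $D$ preserves an orthogonal complex structure. Its fundamental form satisfies $d\omega=-2\theta\wedge\omega$, which forces $n=4$, and (iii) holds.
\end{proof}

An Einstein metric with a strict homothety is Ricci-flat. Hence $\nabla$ is LCP, has holonomy $\mathrm U(n/2)$, or is Ricci-flat. In the last case $h$ carries a parallel spinor \cite{W}. Moreover, by \cite{Ga,Tod}, the conformal class then contains a metric $g$ with
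\begin{equation}\label{cone}
(\tM,\tilde g)=(\R\times S,\,dt^2+g_S),\qquad \theta_g=dt,\qquad \Ric^S=(n-2)g_S.
\end{equation}
In particular $S$ is compact and $\Gamma$ is virtually cyclic. We shall use the exact case of Problem \ref{prob} in the following form.

\begin{thm}[\cite{BFM}]\label{bfm}
Let $g$ be a metric with special holonomy in the conformal class.
\begin{enumerate}
\item[(a)] If $\nabla$ is not LCP, then up to scale $\tilde g=dt^2+g_S$ and $\theta_g=dt$. Here $S$ is a complete Sasakian manifold, a round sphere, or a compact nearly K\"ahler or nearly parallel $\mathrm G_2$ manifold.
\item[(b)] If $\nabla$ is LCP, then $g$ is not Einstein, and the flat distribution lies in one summand of every splitting of $\nabla^g$.
\end{enumerate}
\end{thm}

\section{Irreducible or flat Weyl holonomy}\label{irr}

\begin{prop}\label{rf}
Suppose that $\nabla$ is Ricci-flat, and that $D$ is non-closed with special holonomy. Then $\nabla$ is flat and $D$ has a splitting with $n_2=1$.
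\end{prop}

\begin{proof}
If $n\le4$, then $h$ is flat by \eqref{cone}. If $D$ were irreducible, then $n=4$ and $D$ would preserve a complex structure on $\tM$. On an anti-self-dual Hermitian surface $d\theta$ is anti-self-dual \cite{Bo}, so $d\theta=0$ by Stokes' theorem. Hence $D$ has a splitting, and we arrange $n_1\ge n_2$.

For unit vectors $X_i\in T_i$, use \eqref{mixed} to write
\[
\omega:=-R_{X_1,X_2}=\mu X_1\wedge X_2+u\wedge X_2+X_1\wedge v,\qquad u,v\perp X_1,X_2.
\]
This form has rank at most $4$ and annihilates a non-zero spinor. It is therefore zero, or a multiple of an orthogonal complex structure on the span of $X_1,X_2,u,v$. Thus $|\omega X_1|^2=|\omega X_2|^2=\frac12|\omega|^2$, that is, $\mu=0$ and $|u|=|v|$. It follows that the diagonal blocks of $Q$ are opposite scalars, and that
\[
\omega=BX_1\wedge X_2+X_1\wedge B'X_2,
\]
where $B:T_1\to T_2$ and $B':T_2\to T_1$ are the off-diagonal blocks of $Q^*$.

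Suppose that $n_2\ge2$. We show that $B=B'=0$, which contradicts $d\theta\ne0$. This is clear if $R=0$, so let $n\ge5$. The equation $\Ric(T_1,T_2)=0$ reads $B'=-\tau B^*$ with $\tau=\frac{n_2-1}{n_1-1}\le1$. Choose $X_1$ with $|BX_1|=\|B\|$, and $X_2\perp BX_1$. Then $\|B\|=|u|=|v|\le\tau\|B\|$. So $B\ne0$ implies $n_1=n_2\ge3$, and then $|u|=|v|$ shows that $B$ is a multiple of an isometry. Identifying $T_1$ with $T_2$ by this isometry, the forms $\omega$ span all pairs $(\alpha,-\alpha)$ with $\alpha\in\mathfrak{so}(n_1)$. These generate $\mathfrak{so}(n_1)\oplus\mathfrak{so}(n_1)$. This is impossible, since a non-zero decomposable $2$-form annihilates no non-zero spinor.

Suppose now that $n_2=1$ and that $h$ is not flat. Then $u=0$, so $R_{\nu,\cdot}=0$. Consequently, a vector field which is parallel along a piece of a leaf of $T_1$ extends, by parallel transport along $\nu$, to a local parallel field. As $h$ is analytic and irreducible, such a field is zero. By \eqref{cod}, $k$ is constant on each leaf, and $k\ne0$ since $\nu$ is not parallel along it. By \eqref{cod} again, $\Hess w=\beta h$ on the leaf. The Ricci tensor of the leaf is $(n-2)k^2h$, so $d\beta=-k^2dw$ by \eqref{conc}. Hence $\operatorname{grad}w+(\beta/k)\nu$ is parallel along the leaf, and $dw=0$. Thus $\theta=k\nu$, $d\nu=0$ and $dk\wedge\nu=0$, so $d\theta=0$, a contradiction.
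\end{proof}

\section{Reducible Weyl holonomy}

Until Theorem \ref{cl} we assume that $\nabla$ is LCP. By \cite[Theorem 1.5]{Kou}, $(\tM,h)=\R^q\times N$, with $N$ simply connected, incomplete, irreducible and non-flat. The homotheties of $h$ preserve this product. We write $E:=T\R^q$ for the \emph{flat distribution} and $\pi:\tM\to N$ for the projection.

\begin{thm}\label{main}
Let $\nabla$ be an LCP structure on $(M,[g])$, and let $D\ne\nabla$ be a Weyl connection with special holonomy. Then $D$ has a $\Gamma$-invariant splitting with $E\subsetneq T_1$. The distributions $T_1\cap TN$ and $T_2$ are tangent to the factors of a local decomposition $N_1\times N_2$ of $N$, in which
\begin{equation}\label{triple}
h=g_{\R^q}+g_1+e^{2f}g_2,\qquad \theta=-d_1f,\qquad f\in C^\infty(N_1\times N_2).
\end{equation}
Conversely, every $\Gamma$-invariant pair of foliations of $N$ of this local form defines a Weyl connection with special holonomy.

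If $D$ is closed, then it is exact or LCP, the decomposition $N=N_1\times N_2$ is global, and one can take $f\in C^\infty(N_1)$.
\end{thm}

\subsection{The geometry of LCP manifolds}
We shall freely replace $\Gamma$ by finite index subgroups. The letters $C$ and $\eps$ denote positive constants which may change from line to line.

Let $\delta(p)$ be the infimum of the lengths of the inextendible geodesics issuing from $p$. This infimum is finite, positive and attained. The function $\delta$ is $1$-Lipschitz, depends only on $\pi(p)$, and satisfies $\delta\circ\gamma=\rho(\gamma)\delta$. So it takes arbitrarily small and arbitrarily large values, the continuous metric $\delta^{-2}h$ is complete, and $|\theta|\le C/\delta$.

Along a unit speed curve which has infinite length or does not converge, $\int dt/\delta=\infty$. This has the following consequence for a positive function $u$ along such a curve:
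\begin{equation}\label{barrier}
\text{if } |u'|\ge\eps/\delta \text{ wherever } u<\eps,\ \text{ then } \inf u>0.
\end{equation}
Indeed, if $u$ decreased at a point where $u<\eps$, it would keep decreasing and become negative.

\begin{lem}\label{dense}
Every slice $\{x\}\times N$ has dense image in $M$. In particular $\Gamma$ is not virtually cyclic.
\end{lem}

\begin{proof}
Fix $x'\in\R^q$ and $y_j\in N$ with $\delta(y_j)\to0$. Write $(x',y_j)=\gamma_j(x_j,z_j)$, with $(x_j,z_j)$ in a fixed compact set. Then $\rho(\gamma_j)\to0$, so $|\gamma_jx-x'|=\rho(\gamma_j)|x-x_j|\to0$. Thus all $\Gamma$-orbits in $\R^q$ are dense. If $\Gamma$ were virtually cyclic, the fixed point of a strict homothety would have a finite orbit.
\end{proof}

The next lemma adapts an argument from the Einstein case of \cite{BFM}.

\begin{lem}\label{trick}
If $D$ is closed and $QE\subset E$, then $\theta|_E=0$.
\end{lem}

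\begin{proof}
Write $\theta=d\psi$. The hypothesis says that the mixed Hessian of $e^{-\psi}$ vanishes, so $e^{-\psi}=u_1(x)+u_2(y)$ on $\R^q\times N$. If $du_1$ has a zero, then $\theta|_E$ vanishes on a slice, hence everywhere by Lemma \ref{dense}. Otherwise, by compactness, $\theta|_E$ has norm at least $\eps/\delta$. Then $\psi$ is unbounded above on each $\R^q\times\{y\}$, so $u_2=-\inf u_1$ is constant. Hence $|\theta|$ is independent of $y$, which contradicts $0<|\theta|\le C/\delta$.
\end{proof}

The homotheties of $h$ are isometries of $\delta^{-2}h$, so they form a Lie group acting properly on $\tM$. Let $G$ be a closed subgroup containing $\Gamma$ and the translations of $\R^q$. Its Lie algebra $\mathfrak g$ consists of vector fields, and carries the Euclidean norms
\[
\|Y\|_p^2:=\delta(p)^{-2}|Y_p|^2+|(\nabla Y)_p|^2,\qquad p\in\tM.
\]

\begin{lem}\label{uni}
For each $C$ there is $\eps>0$ such that $\delta(p')\ge\eps\,\delta(p)$ whenever $\|Y\|_p\le C\|Y\|_{p'}$ for all $Y\in\mathfrak g$.
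\end{lem}

\begin{proof}
Since $\Gamma$ is a cocompact lattice in $G$, the group $G$ is unimodular, so $|\det\Ad(\gamma)|=1$. Also $\|\Ad(\gamma)Y\|_{\gamma p}=\|Y\|_p$. The determinant of $\|\cdot\|_p^2$ in a fixed basis is therefore a positive continuous function on $M$. Hence the product of the eigenvalues of $\|\cdot\|^2_{p'}$ with respect to $\|\cdot\|^2_p$ is uniformly bounded. These eigenvalues are all at least $C^{-2}$. Testing on a translation shows that the largest is at least $\delta(p)^2/\delta(p')^2$.
\end{proof}

\begin{lem}\label{geo}
Let $\sigma:[0,\ell)\to\tM$ be a unit speed geodesic with $\ell<\infty$, and let $(v_i)$ be a parallel orthonormal frame of $\dot\sigma^\perp$. Assume that there are functions $f_i$ with
\[
R_{\dot\sigma,v_i}=\frac{f_i''}{f_i}\,\dot\sigma\wedge v_i,\qquad \eps\le f_i\le1,\qquad |f_i'|\le C/\delta.
\]
Then $\sigma$ extends beyond $\ell$.
\end{lem}

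\begin{proof}
Otherwise $\delta(\sigma(t))\le\ell-t$. Let $G$ be the full homothety group. For $Y\in\mathfrak g$, the endomorphism $\nabla Y$ is the sum of a scalar and a skew-symmetric map, and $\nabla_{\dot\sigma}(\nabla Y)=R_{\dot\sigma,Y}$. Write $Y=y_0\dot\sigma+\sum y_iv_i$ along $\sigma$. The quantities
\[
\la\nabla_{v_i}Y,v_j\ra,\qquad y_0',\qquad W_i:=f_iy_i'-f_i'y_i
\]
are then constant. For every $t$, they are bounded by $C\|Y\|_{\sigma(t)}$, and so are $y_0(t)$ and the $y_i(t)$. Integrating $y_0'$ and $(y_i/f_i)'=W_i/f_i^2$ over $[0,t]$ gives $\|Y\|_{\sigma(0)}\le C\|Y\|_{\sigma(t)}$, with $C$ independent of $t$ and $Y$. This contradicts Lemma \ref{uni}.
\end{proof}

When $q=1$ we assume that $\Gamma$ preserves the orientation of $\R$, and write $\gamma=(\gamma_1,\gamma_2)$. Let $A$ be the identity component of the closure of $\{\gamma_2:\gamma\in\Gamma\}$ in the homothety group of $N$, and let $\mathfrak a$ be its Lie algebra. Part (a) below is essentially contained in \cite{Kou}.

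\begin{lem}\label{group}
Let $q=1$, and let $G$ be the closure of the group generated by $\Gamma$ and the translations.
\begin{enumerate}
\item[(a)] The group $A$ is abelian and acts by isometries, $G^0=\R\times A$, and $\Gamma\cap G^0$ is a cocompact lattice in $G^0$. In particular $\Ad(\Gamma)$ preserves a lattice in $\mathfrak g=\R\oplus\mathfrak a$.
\item[(b)] If $\gamma_1$ is a non-trivial translation, then no forward orbit of $\gamma_2$ is relatively compact in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Every $\gamma\ne1$ moves every point $p$ by at least $\eps\delta(p)$. So if $\gamma\neq1$ and $\gamma_2$ is close to the identity, then $\gamma_1$ has no fixed point. It is thus a translation, and $\rho(\gamma)=1$. The commutator of two such elements acts trivially on $\R$ and is close to the identity on $N$, so it is trivial. This proves the claims on $A$ and $G^0$. Finally, $G^0$ is open in $G$ and $G/\Gamma$ is compact.

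(b) Otherwise $\gamma_2$ generates a relatively compact group. Replacing $\gamma$ by a power, we may assume that $\gamma_2$ lies in the maximal compact subgroup of $A$, which is normalized by $\Gamma$. Take $\sigma\in\Gamma$ with $\rho(\sigma)<1$. The elements $\sigma^j\gamma\sigma^{-j}$, $j\ge0$, are distinct and stay in a compact set. This contradicts the discreteness of $\Gamma$.
\end{proof}

The next two subsections prove the following statement.

\begin{prop}\label{key}
If $D\ne\nabla$, then $E$ lies in one summand of every $\Gamma$-invariant splitting of $D$.
\end{prop}

Let $\xi$ be a unit parallel section of $E$, let $x$ be the linear function with $dx=\xi$, and put $a_i:=\theta(\xi_i)$. By \eqref{sff},
\begin{equation}\label{xi}
\nabla_X\xi_1=a_2X_1-a_1X_2+\la X,\xi_1\ra\theta_2-\la X,\xi_2\ra\theta_1.
\end{equation}
In particular, on each leaf of $T_1$ the field $\xi_1$ is conformal, with covariant derivative $a_2\Id$. Consider the tensor
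\[
\Phi:=\xi_1\otimes\theta_2-\theta_1\otimes\xi_2,
\]
viewed as a map $T_2\to T_1$. Then \eqref{sff} gives $[Y_2,\xi]_1=\Phi Y_2$ and $[Y_1,\xi]_2=-\Phi^*Y_1$. So $\Phi=0$ if and only if the flow of $\xi$ preserves the splitting.

\subsection{Splittings with both ranks at least two}
Assume that $n_1,n_2\ge2$, and let $U=U_\xi$ be the open set where $\xi_1\ne0$ and $\xi_2\ne0$. It suffices to show that $U_\xi=\emptyset$ for all $\xi$. Indeed, each $E_p$ then lies in $T_1\cup T_2$, hence in one summand, and $\tM$ is connected.

On $U$ write $\xi=ce_1+se_2$, with unit vectors $e_i\in T_i$ and $c=\cos\alpha$, $s=\sin\alpha$, $0<\alpha<\pi/2$. Put $\eta:=-se_1+ce_2$ and $F_i:=T_i\cap e_i^\perp$. Since $R_{\xi,Y}=0$ and $R^D_{\xi,Y}$ preserves the splitting, \eqref{RD} gives
\[
(Q\xi)_1\otimes Y_2-Y_1\otimes(Q\xi)_2+\xi_1\otimes(QY)_2-(QY)_1\otimes\xi_2=0.
\]
Taking $Y=e_1$ yields $(Qe_1)_1=\lambda e_1$ and $(Qe_2)_2=-\lambda e_2$ for some function $\lambda$. By symmetry of the diagonal blocks, $QF_i\perp e_i$. Taking $Y\in F_1$ and $Y\in F_2$ then yields functions $\kappa_1,\kappa_2$ such that
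\begin{equation}\label{Q}
\begin{aligned}
Qe_1&=\lambda e_1+cs\kappa_1e_2,&\qquad Q|_{F_1}&=\lambda-c^2\kappa_1,\\
Qe_2&=cs\kappa_2e_1-\lambda e_2,& Q|_{F_2}&=-\lambda-s^2\kappa_2.
\end{aligned}
\end{equation}
From \eqref{mixed} and $R_{\xi,\cdot}=0$ we deduce, for $Y_i\in F_i$,
\begin{equation}\label{R}
R_{\eta,Y_i}=\kappa_i\,\eta\wedge Y_i,\qquad R_{Y_1,Y_2}=(c^2\kappa_1+s^2\kappa_2)\,Y_1\wedge Y_2.
\end{equation}

\begin{lem}\label{phi}
The tensor $\Phi$ vanishes identically.
\end{lem}

\begin{proof}
In a product chart, $\Phi Y_2$ is the derivative in the direction $Y_2$ of a family of conformal vector fields on the first factor. So it is itself conformal, and the same holds for $\Phi^*Y_1$ on the second factor. In dimension at least two, a conformal field is determined by its germ at a point. Hence $\Phi$ vanishes identically if it vanishes on an open set. Suppose that it does not. As $\Phi=0$ on the interior of $\tM\setminus U$, the set $U\cap\{\Phi\ne0\}$ is dense.

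Consider a point of $U$ where $\kappa_1\ne\kappa_2$. The three eigenvalues of the curvature operator in \eqref{R} are then distinct. Since $\nabla_\xi R=0$, they are constant along $\xi$, so $\xi(c)=0$. For the same reason $\nabla_\xi(\eta\wedge Y_2)\perp Y_1\wedge Y_2$, that is, $\nabla_\xi\eta\perp F_1$. Similarly $\nabla_\xi\eta\perp F_2$. Hence $\xi_1=c^2\xi-cs\eta$ is parallel along $\xi$. By \eqref{xi} this means $c^2\theta_2=a_1\xi_2$ and $s^2\theta_1=a_2\xi_1$. Thus $\theta$ is proportional to $\xi$, and $\Phi=0$ at this point.

Therefore $\kappa_1=\kappa_2=:\kappa$ on $U$, and $Q$ is symmetric. So $\theta=d\psi$, and $D$ is the Levi-Civita connection of the locally reducible metric $h':=e^{2\psi}h$. With $\mu:=2\lambda+(s^2-c^2)\kappa$, formulas \eqref{RD}, \eqref{Q} and \eqref{R} give
\[
R^D_{\xi_1,X_1}=\mu\,\xi_1\wedge X_1,\qquad R^D_{\xi_2,X_2}=-\mu\,\xi_2\wedge X_2.
\]
Taking traces and using $|\xi_1|^2+|\xi_2|^2=1$ shows that $\mu$ extends smoothly to $\tM$. At a point $(p_1,p_2)$ of a product chart, $\mu e^{-2\psi}$ is an eigenvalue of the curvature operator of the first factor of $h'$ at $p_1$. Being continuous, it is independent of $p_2$. Likewise it is independent of $p_1$, so it is constant.

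If this constant is non-zero, the curvature of $h'$ is bounded away from zero, and $h'$ has no strict homothety. Then $D$ is exact, and $U=\emptyset$ by Theorem \ref{bfm}(b), a contradiction.

If it is zero, then $R^D_{\xi,\cdot}=0$. By \eqref{RD}, $Q\xi=u\xi$ and $Q|_{\xi^\perp}=-u$ for some function $u$. Lemma \ref{trick} gives $\theta|_E=0$, whence $u=\frac12|\theta|^2$. So $\nabla_\xi\theta=0$, and $\nabla_X\theta=\theta(X)\theta-|\theta|^2X$ for $X\perp\xi$. Thus $|\theta|$ is constant, and $|\theta|\le C/\delta$ forces $\theta=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $n_1,n_2\ge2$]
Suppose that $U_\xi\ne\emptyset$. By Lemma \ref{phi}, each $\xi_i$ is locally a conformal field of the $i$-th factor. Neither of them vanishes on an open set, so $U$ is dense. The equation $\Phi=0$ then says that $\theta=b\,\xi$ for some function $b\not\equiv0$. The same holds for all unit vectors of $\R^q$ near $\xi$, so $q=1$. In particular $c^2$ and $|b|\delta$ are functions on $M$.

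If $b$ and $\xi_i$ had a common zero, then $\xi_i$ would vanish on a leaf of $T_i$ by \eqref{conc}, and hence on an open set. By compactness,
\begin{equation}\label{nd}
|b|\ge\eps/\delta\qquad\text{wherever }\min(c,s)<\eps.
\end{equation}
On $U$, formula \eqref{xi} becomes
\[
d\alpha=b\,\eta,\qquad \nabla_\xi\eta=\nabla_\eta\eta=0,\qquad \nabla_{Y_1}\eta=\frac{\eta(c)}c\,Y_1,\qquad \nabla_{Y_2}\eta=\frac{\eta(s)}s\,Y_2.
\]
In particular $d\eta=0$ and $db\wedge\eta=0$. By \eqref{sff}, $F_1$ and $F_2$ are parallel along $\eta$.

The function $c^2$ is not constant. Let $L\subset U$ be a component of one of its regular level sets. On $L$, the function $b$ is a non-zero constant. So the stabilizer of $L$ in $\Gamma$, which acts cocompactly on $L$, consists of isometries. Hence $\delta|_L$ attains a minimum $\ell$, at a point $p$. Let $\sigma:[0,\ell)\to\tM$ be an inextendible unit speed geodesic issuing from $p$. For $p'\in L$ we have
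\[
\ell\le\delta(p')\le d(p',\sigma(t))+\ell-t,
\]
so $\sigma$ minimizes the distance to $L$. It is therefore normal to $L$ and contains no focal point of $L$.

As long as it stays in $U$, the geodesic $\sigma$ is tangent to $\eta$. For parallel $Y_i\in F_i$, the fields $cY_1$ and $sY_2$ are $L$-Jacobi fields. They cannot vanish, so $\sigma$ never leaves $U$. By \eqref{nd} and \eqref{barrier}, $c$ and $s$ are bounded away from zero along $\sigma$. By \eqref{R}, Lemma \ref{geo} applies, with the functions $1$, $c$, $s$ on $\R\xi$, $F_1$, $F_2$. So $\sigma$ extends, which is absurd.
\end{proof}

\subsection{Splittings with a summand of rank one}
Assume now that $n_2=1$, and that $\Gamma$ preserves the direction of $\nu$. In this subsection a \emph{leaf} is a leaf of $T_1$, unless otherwise stated. We put $s:=\la\xi,\nu\ra\in[-1,1]$ and $c:=|\xi_1|$, and we must prove that $s=0$ for all $\xi$.

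First, $\nu$ does not lie in $E$ everywhere. Otherwise \eqref{nu} with $X\in TN$ would give $k=0$. Then $\nu$ would be constant along $N$, and $\nu^\perp$ would define a foliation of $\R^q$ by hyperplanes. So $\nu$ would be parallel, and $\theta=0$.

Next, $\xi_1$ and $k$ have no common zero. Otherwise $\xi_1$ would vanish on a leaf by \eqref{conc}. This leaf, being complete for $\delta^{-2}h$, would be a whole level set of $x$. Lemma \ref{dense} would then give $\nu\in E$ everywhere. By compactness of the unit sphere bundle of $E$ over $M$,
\begin{equation}\label{nd1}
|k|\ge\eps/\delta\qquad\text{wherever }c<\eps.
\end{equation}
The zeros of $\xi_1$, which we call \emph{poles}, are thus non-degenerate extrema of $x$ on their leaves.

Where $c>0$, put $e:=\xi_1/c$, $\eta:=-se+c\nu$ and $F:=T_1\cap e^\perp$. Let $\kappa:=-\Ric(\eta,\eta)/(n-2)$. In the first equation of \eqref{cod} we substitute $\nu=s\xi+c\eta$ and $e=c\xi-s\eta$, and use $R_{\cdot,\cdot}\xi=0$. For $Y,Y'\in F$ this gives $Y(k)=0$, $R_{Y,Y'}\eta=0$ and $sc\,R_{\eta,Y}\eta=e(k)Y$. Together with \eqref{nu}, we obtain
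\begin{equation}\label{ode}
\begin{gathered}
Y(c)=Y(s)=Y(k)=0,\qquad e(c)=ks,\qquad e(s)=-kc,\qquad e(k)=\kappa sc,\\
\nabla_e\eta=0,\qquad\qquad R_{\eta,Y}=\kappa\,\eta\wedge Y\quad\text{where }s\ne0.
\end{gathered}
\end{equation}
If $q\ge2$, evaluating the last identity on a vector of $E$ orthogonal to $\xi$ gives $\kappa s=0$. In that case $k$ is constant along $e$.

Since $\eta$ is parallel along $e=c\xi-s\eta$, an integral curve of $e$ has the form
\begin{equation}\label{strip}
\beta(t)=\sigma(r(t))+x(t)\xi,\qquad r'=-s,\quad x'=c,
\end{equation}
where $\sigma$ is a maximal unit speed geodesic orthogonal to $\xi$, with $\dot\sigma=\eta$.

\begin{lem}\label{traj}
In each time direction, a maximal integral curve of $e$ either reaches a pole in finite time, or is defined for all times. In the latter case $c$ is bounded away from zero in that direction, and $r$ does not accumulate at a finite endpoint of the domain of $\sigma$.
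\end{lem}

\begin{proof}
Assume that no pole is reached in finite time. Then $c$ is bounded away from zero by \eqref{barrier}, \eqref{nd1} and \eqref{ode}. Suppose that $r$ accumulates at a finite endpoint $\ell$. By Sard's theorem, the values $r(t)$ with $s(t)\ne0$ are dense in an interval ending at $\ell$. So on this interval $R_{\dot\sigma,Y}=\kappa\,\dot\sigma\wedge Y$ for all $Y\perp\xi,\dot\sigma$. By \eqref{ode} and uniqueness for linear equations, $c=f\circ r$ and $k=-f'\circ r$ for a solution of $f''=\kappa f$. Lemma \ref{geo} now shows that $\sigma$ extends, a contradiction. Finally, if the curve had finite length, then by \eqref{strip} it would converge to a point with $c>0$, and would not be maximal.
\end{proof}

\begin{lem}\label{poles}
There are no poles.
\end{lem}

\begin{proof}
Let $p$ be a pole in a leaf $\cL$. Changing the sign of $\xi$, we may assume that $p$ is a local minimum of $x|_\cL$. The geodesics of $\cL$ issuing from $p$ are integral curves of $e$. The geodesic spheres about $p$ are connected and tangent to $F$. So $c,s,k$ depend only on the arc length $t$ from $p$, and by Lemma \ref{traj} all these curves have the same length $T$.

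If $T<\infty$, they end at a common pole, and $\cL$ is a topological sphere of dimension at least two. By Reeb's global stability theorem \cite{CC}, $\Gamma$ is then virtually cyclic, contradicting Lemma \ref{dense}. This settles the case $q\ge2$, because $(c,s)$ then rotates with constant non-zero speed.

So $q=1$ and $T=\infty$. By Lemma \ref{traj}, $x\to\infty$ as $t\to\infty$. Hence $\cL$ is a properly embedded copy of $\R^{n-1}$, with $p$ as its only pole. Let $y=\pi(p)$. By \eqref{strip}, $\pi(\cL)$ consists of the points $\exp_y(r(t)v)$, where $v$ ranges over all unit vectors and $r$ does not depend on $v$. Applying Lemma \ref{traj} to a shortest inextendible geodesic from $y$ gives $\sup|r|<\delta(y)$. Thus $\pi(\cL)$ is relatively compact.

The poles form a closed $\Gamma$-invariant one-dimensional submanifold transverse to $T_1$. Let $Z$ be its component through $p$. It covers a circle in $M$. Moreover $x$ is strictly monotone on $Z$, since $T_1=\ker dx$ at the poles. So some $\gamma\in\Gamma$ preserves $Z$ and satisfies $x(\gamma p)>x(p)$.

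The hypersurface $\cL$ separates the simply connected manifold $\tM$, and $Z$ crosses it only at $p$. Hence $\cL$ separates the points $\gamma^jp$, $j\ge1$, from the half-space $\{x<x(p)\}$. The line through $\gamma^jp$ in the direction $\xi$ therefore meets $\cL$, so $\gamma_2^jy\in\pi(\cL)$. This implies that $\rho(\gamma)=1$, so $\gamma_1$ is a non-trivial translation, contradicting Lemma \ref{group}(b).
\end{proof}

Since $\xi$ was arbitrary, $\nu$ is nowhere tangent to $E$. Thus $c\ge\eps$ on $\tM$, and the vector field $e$ is complete.

\begin{lem}\label{tg}
If $k=0$ on a leaf $\cL$, then $s=0$ on $\cL$.
\end{lem}

\begin{proof}
The fields $\nu$ and $\eta$ are parallel along $\cL$, and $s$ is constant on it. Suppose that $s\ne0$. The projection along $\xi$ from $\cL$ to $\{x=0\}=\R^{q-1}\times N$ is a local diffeomorphism with bounded distortion, and it preserves $\delta$. As $\cL$ is complete for $\delta^{-2}h$, this projection is a covering, hence a diffeomorphism. So $\eta$ defines a parallel vector field on $\R^{q-1}\times N$. It must be tangent to $E$, and then so is $\nu$, a contradiction.
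\end{proof}

If $q\ge2$, then $k$ is constant along the complete integral curves of $e$. Since $c$ never vanishes, \eqref{ode} forces $k=0$, and Lemma \ref{tg} finishes the proof. From now on $q=1$.

\begin{lem}\label{inv}
The flow of $\xi$ preserves $\nu$.
\end{lem}

\begin{proof}
We must show that $k\xi_1=s\theta_1$, which is the equation $\Phi=0$. On a leaf where $s\equiv0$ we have $k=0$, so this is clear.

Let $\cL$ be a leaf on which $s\not\equiv0$. On $\cL$, the complete field $\xi_1$ is parallel for $c^{-2}h$. Hence
\[
(\cL,c^{-2}h)=(\R\times L,\ d\tau^2+g_L),\qquad \partial_\tau=\xi_1,
\]
and $c,s,k$ depend only on $\tau$. By \eqref{ode}, the zeros of $s(\tau)$ are isolated, and $\la R_{\cdot,\nu}\nu,\cdot\ra\equiv\kappa c^2\,e\otimes e$ on $\cL$. Take $w$ as in \eqref{cod} on $\R\times B$, where $B\subset L$ is a ball. Both $u=w$ and $u=s$ satisfy $\Hess u+\kappa c^2u\,e\otimes e\equiv0$.

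The Hessian of $\hat u:=u/c$ for the metric $c^{-2}h$ is $\equiv c^{-1}\Hess u-uc^{-2}\Hess c$, and $\Hess c\equiv(\kappa s^2c-k^2/c)\,e\otimes e$. So this Hessian is $\equiv-V\hat u\,d\tau^2$, where
\[
V:=\kappa c^2-k^2
\]
is a smooth function on $\tM$ whose restriction to $\cL$ depends only on $\tau$. For $\hat s$ this says $\hat s''+V\hat s=0$. For $\hat w$ it says that $\hat w=z(\tau)+v$ with $v\in C^\infty(B)$, and that
\begin{equation}\label{w}
\Hess_Lv=m\,g_L,\qquad m:=\hat w''+V\hat w.
\end{equation}
In particular $m$ is independent of $\tau$, and $dm=V(\tau)\,dv$. Note that $dv=-\hat w\,\theta|_F$.

We claim that $\theta|_F=0$ on $\cL$. Let $\mathcal O$ be the union of the leaves on which neither $s$ nor $\theta|_F$ vanishes identically. It is open and $\Gamma$-invariant. On a leaf in $\mathcal O$, the relation $dm=V\,dv$ shows that $V$ is constant. The solution $\hat s$ is bounded and non-zero, and it is non-constant by Lemma \ref{tg}. So $V>0$. Averaging $\hat w''+V\hat w=m$ over a period gives $m>0$ on the whole leaf.

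Let $\theta_F$ be the component of $\theta$ in $F$, and put $X:=-c^2\theta_F=\hat w^{-1}\operatorname{grad}_Lv$. On $\mathcal O$, the divergence of $X$ in $(\tM,h)$ is
\[
w^{-1}\operatorname{div}_\cL(wX)=(n-2)\,m/\hat w>0,
\]
and $X(V)=0$. The vector field $e^{2\varphi}X$ descends to $M$. Its flow is tangent to the leaves, so it preserves $\mathcal O/\Gamma$. It strictly expands the measure $e^{-2\varphi}V^{(n-2)/2}\mathrm{vol}_h$. But this measure is $\Gamma$-invariant and has finite mass on $\mathcal O/\Gamma$. Hence $\mathcal O=\emptyset$, which proves the claim.

Thus $\hat w>0$ is a function of $\tau$, and it solves the same equation as $\hat s$ on $\R$. Suppose that the Wronskian $W=\hat s'\hat w-\hat s\hat w'$ is non-zero. Reversing $\tau$ if necessary, we have $W>0$, so $\hat s/\hat w$ is increasing. If $\hat s(\tau_0)>0$, then on $[\tau_0,\infty)$ the function $\hat w/\hat s$ is positive, with derivative $-W/\hat s^2\le-\eps$. This is impossible. If $\hat s(\tau_0)<0$, the same argument applies on $(-\infty,\tau_0]$. So $s/w$ is constant, that is, $-k\xi_1=ds=-s\theta_1$ on $\cL$.
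\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $n_2=1$]
Suppose that $s\not\equiv0$. By Lemma \ref{inv}, the objects $c,k,\eta,F$ are defined on $N$, and $F=T_1\cap TN$ is integrable. From \eqref{nu} and $\xi(s)=0$ we get
\[
dc=-k\eta,\qquad \nabla_Y\eta=-(k/c)\,Y\quad(Y\in F).
\]
Hence, for the metric $\hat g:=c^{-2}g_N$, the leaves of $F$ are totally geodesic, and the integral curves of $\eta$ form a Riemannian foliation.

By Lemma \ref{tg}, $c$ is not constant. Let $L\subset N$ be a component of a regular level set of $c$. It is a leaf of $F$ on which $k$ is a non-zero constant. The function $|k|\delta$ is bounded away from zero on the corresponding compact level set in $M$, so $\inf_L\delta>0$. Let $\mathcal S$ be the union of the integral curves of $\eta$ which meet $L$. We claim that $\inf_{\mathcal S}\delta>0$.

Take $G$ as in Lemma \ref{group}. Each $Y\in\mathfrak a$ preserves $c$ and $\eta$, and is therefore tangent to $L$. Let $Y_F$ be its component in $F$, and put
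\[
[Y]:=\delta^{-1}|Y_F|+|\nabla^FY_F|,
\]
where $\nabla^F$ is the Levi-Civita connection of the leaves of $F$. The second fundamental form of these leaves is bounded by $C/\delta$. So $[Y]\le C\|Y\|$ everywhere. On $L$ we also have $\|Y\|\le C[Y]$, since $Y$ is Killing and tangent to $L$.

The holonomy along $\eta$ preserves $Y_F$. It maps leaves of $F$ to leaves of $F$ by local homotheties of $g_N$, with ratio between $\eps$ and $1/\eps$. So if $y$ lies on the integral curve through $y_0\in L$ and $\delta(y)\le\delta(y_0)$, then $\|Y\|_{y_0}\le C\|Y\|_y$ with a uniform constant. This inequality also holds for $\xi$, hence on all of $\mathfrak g$. Lemma \ref{uni} now proves the claim.

There is thus $\eps>0$ such that all $\hat g$-geodesics issuing from $\mathcal S$ exist up to length $\eps$. Since the foliation tangent to $\eta$ is Riemannian, the discs of radius $\eps$ in the leaves of $F$, centered along one integral curve, are mapped onto each other by holonomy. For a curve in $\mathcal S$, one of these discs lies in $L$, so all of them lie in $\mathcal S$. Hence $\mathcal S$ is a union of leaves of $F$ as well as of integral curves of $\eta$. So $\mathcal S=N$, contradicting $\inf_N\delta=0$.
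\end{proof}

\subsection{Irreducible connections on LCP manifolds}

\begin{prop}\label{noirr}
Cases {\rm(i)--(iii)} of Lemma \ref{list} do not occur on an LCP manifold.
\end{prop}

\begin{proof}
Case (i) is excluded by Theorem \ref{bfm}(b) if $D$ is exact, and by \eqref{cone} and Lemma \ref{dense} otherwise.

If $n=4$, the reflection in the hyperplane $\{x=0\}$ is an isometry exchanging the two halves $W^\pm$ of the Weyl tensor. If one of them vanished identically, this hyperplane would have constant curvature. The curvature would be zero because of the strict homotheties, whereas $N$ is not flat. So $W^\pm\not\equiv0$. This excludes (iii), in which one of the bundles $\Lambda^\pm$ is flat up to scale.

In case (ii), $D$ preserves an orthogonal complex structure $J$, which is unique up to sign. We may assume that it is $\Gamma$-invariant. Put $\eta:=J\xi$ and $F:=\{\xi,\eta\}^\perp$. By \eqref{D}, $\nabla_XJ=-[\theta\wedge X,J]$. So the flow of $\xi$ preserves $J$ if and only if $\theta\in\mathrm{span}(\xi,\eta)$. If moreover $\theta(\xi)=0$, then \eqref{D} shows that $\mathrm{span}(\xi,\eta)$ is $D$-parallel, contradicting irreducibility.

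\emph{Dimension $n\ge6$.} Here $D$ is closed. For $Y\in F$, the form $Q\xi\wedge Y+\xi\wedge QY$ commutes with $J$. Since $\dim F\ge4$, its component in $\Lambda^2F$ shows that $Q\xi=u_0\xi+u_1\eta$. Its component in $F^\perp\wedge F$ then gives $(QY)_F=-u_0Y-u_1JY$. As $Q$ is symmetric, $u_1=0$. Thus $QE\subset E$, and $\theta|_E=0$ by Lemma \ref{trick}. So $\xi$ is Killing for the K\"ahler metric defined by $D$, and it preserves $J$ by uniqueness. This is the contradiction described above.

\emph{Dimension $n=4$.} The translates $J_t$ of $J$ by the flow of $\xi$ are integrable. Where $W^+\ne0$, positive integrable orthogonal complex structures take their values in a finite set determined by $W^+$ \cite{Sa}. So $J_t=J$ on a non-empty open set. Along any $J_t$-holomorphic curve, $J_t$ and the $D$-parallel section $J$ are holomorphic sections of the twistor bundle, for the holomorphic structure defined by $D$. Hence $J_t=J$ everywhere, and $\theta=a\xi+b\eta$ for some functions $a,b$.

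If $q=2$, this holds for every $\xi$. On the open set where $\theta\ne0$, it follows that $JE=E$. There $J$ is $\nabla$-parallel, which forces $\theta=0$. So $D=\nabla$, which is reducible. Hence $q=1$, and it remains to rule out $a\not\equiv0$. The formula for $\nabla J$ gives
\begin{equation}\label{deta}
d\eta(X,Y)=2a\la JX_F,Y_F\ra.
\end{equation}

The fields in $\mathfrak g=\R\xi\oplus\mathfrak a$ are real holomorphic, and so is $J\xi$. We have $\Ad(\gamma)\xi=\rho(\gamma)\xi$ and $\det\Ad(\gamma)=\pm1$, so $\mathfrak a\ne0$. An abelian algebra of Killing fields has trivial generic isotropy, and $N$ is not flat, so $\dim\mathfrak a\le2$. Moreover $J\xi\notin\mathfrak a$. Otherwise each $\rho(\gamma)$ would be a multiple eigenvalue of a matrix in $\mathrm{GL}_2(\Z)$ or $\mathrm{GL}_3(\Z)$, hence equal to $1$. A real-valued holomorphic function is locally constant, so no non-zero $Y\in\mathfrak a$ satisfies $Y_F=0$ on an open set.

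Suppose that $\mathfrak a$ has a basis $Y,Y'$. These fields commute and preserve $\eta$, so $d\eta(Y,Y')=0$. By \eqref{deta}, on the open set $\{a\ne0\}$ the holomorphic sections $Y_F,Y'_F$ of $T\tM/\mathbb C\xi$ have a real ratio. This ratio is locally constant, which we have just excluded. So $a=0$.

Suppose finally that $\mathfrak a=\R Y$. Then $\xi^{1,0}\wedge Y^{1,0}$ is non-zero and $\Gamma$-invariant up to sign. A finite cover of $M$ is thus a compact complex surface with a non-zero anticanonical section. Its Euler characteristic vanishes, since $e^\varphi\xi$ has no zero. By the classification of surfaces \cite{BHPV}, it has trivial canonical bundle, or is birationally ruled, or is of class VII with $b_2=0$ and contains a curve. In the last case it is a Hopf surface, by a theorem of Kodaira. In all cases its fundamental group is virtually nilpotent or a surface group. But by Lemma \ref{group}(a), $\Gamma$ contains a group $\Z^2\rtimes\Z$ with hyperbolic monodromy. This contradiction ends the proof.
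\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{list} and Propositions \ref{noirr} and \ref{key}, $E$ lies in a proper $D$-parallel subbundle. The smallest such subbundle $T_1$ is $\Gamma$-invariant. Put $T_2=T_1^\perp$. For $\xi\in E$, formula \eqref{xi} reduces to $a_1X_2=\la X,\xi\ra\theta_2$. Hence
\begin{equation}\label{thE}
\theta|_{T_2}=0,\qquad \theta|_E=0.
\end{equation}
As $\theta\ne0$, we get $T_1\ne E$. Moreover $\Phi=0$, so $T_1\cap TN$ and $T_2$ are complementary integrable distributions on $N$. Now \eqref{triple} follows from \eqref{loc} and $\theta_2=0$. The converse also follows from \eqref{loc}.

If $D$ is closed, write $\theta=d\psi$. By \eqref{cone} and Lemma \ref{dense}, $D$ is exact or LCP. By the theorem of de Rham in the first case and that of Kourganoff in the second, $(\tM,e^{2\psi}h)$ is a global product $M_1\times M_2$ with $TM_i=T_i$. The translations of $\R^q$ act only on $M_1$, so $M_1=\R^q\times N_1$. By \eqref{thE}, $f:=-\psi$ is a function on $N_1$.
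\end{proof}

\subsection{The classification}

\begin{cor}\label{count}
A conformal class on a compact $n$-dimensional manifold carries at most $n-1$ LCP structures. Their flat distributions are mutually orthogonal, and the sum of their ranks is at most $n-1$.
\end{cor}

\begin{proof}
Let $\nabla^i$ be distinct LCP structures with flat distributions $E_i$. Let $\theta_{ij}\ne0$ be the $1$-form relating $\nabla^j$ to $\nabla^i$ as in \eqref{D}. By Proposition \ref{key}, $E_i\subset E_j$ or $E_i\perp E_j$, and the same holds with $i,j$ exchanged. If they are not orthogonal, they are therefore equal. But a splitting determines its Weyl connection by \eqref{loc}, so $E_i\perp E_j$ for $i\ne j$.

By \eqref{thE}, $\theta_{ij}$ vanishes on $E_i$ and on $E_j$. Since $\theta_{12}=\theta_{1i}+\theta_{i2}$, the non-zero form $\theta_{12}$ vanishes on every $E_i$. This proves the bound when there are at least two structures, and it is clear otherwise.
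\end{proof}

\begin{ex}
Choose a matrix in $\mathrm{SL}_{n-1}(\Z)$ with distinct positive eigenvalues $e^{\lambda_i}\ne1$. For instance, take a block diagonal matrix whose blocks are distinct positive powers of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and, if $n$ is even, the square of the companion matrix of $X^3-3X+1$. In coordinates $x_i$ along the eigenvectors, the metric
\[
g=dt^2+\sum_{i=1}^{n-1}e^{-2\lambda_it}dx_i^2
\]
descends to the mapping torus $M$. Each metric $e^{2\lambda_it}g$ splits off the line $dx_i^2$. It is not flat, because $\pi_1(M)$ is not virtually cyclic. So the Lee forms $\lambda_i\,dt$ define $n-1$ LCP structures, and Corollary \ref{count} is sharp.

Now let $(K,g_K)$ be a compact Riemannian manifold and let $u\in C^\infty(S^1\times K)$. The same Lee forms define LCP structures on $(M\times K,\ g+e^{2u}g_K)$. The Weyl connection with Lee form $-\partial_tu\,dt$ preserves $TK$. It is not closed if $\partial_tu$ varies along $K$. So non-closed connections do occur in Theorem \ref{main}.
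\end{ex}

We now drop the assumption that $\nabla$ is LCP and collect our results.

\begin{thm}\label{cl}
Let $\nabla\ne D$ be Weyl connections with special holonomy on a compact conformal manifold of dimension $n\ge3$, with $\nabla$ closed and non-exact. Then one of the following holds.
\begin{enumerate}
\item $\nabla$ is LCP, and $D$ is given by \eqref{triple} as in Theorem \ref{main}.
\item The conformal class contains a metric $g$ with $\tilde g=dt^2+g_S$, where $S$ is as in Theorem \ref{bfm}{\rm(a)}. The Lee form of $\nabla$ is $dt$, and that of $D$ is $0$ or $-dt$.
\item $\nabla$ is flat, and $D$ is non-closed and is determined by a $\Gamma$-invariant foliation of $\R^n\setminus\{0\}$ by open subsets of hyperspheres and hyperplanes.
\item $\nabla$ has restricted holonomy $\mathrm U(n/2)$, and $D$ is either non-closed, or closed and non-exact with restricted holonomy $\mathrm U(n/2)$.
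\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, we may assume that $\nabla$ is not LCP and that (4) fails. If $D$ is exact, Theorem \ref{bfm}(a) gives (2).

If $D$ is not closed, then $\nabla$ is Ricci-flat. By Proposition \ref{rf} it is flat, so $\tM=\R^n\setminus\{0\}$ by \cite{Fr}, and $D$ has a splitting with $n_2=1$. The summand $T_1$ is irreducible, since otherwise $d\theta=0$. So the splitting is unique, and hence $\Gamma$-invariant. The leaves of $T_1$ are umbilical by \eqref{nu}, and (3) holds.

Let finally $D$ be closed and non-exact. It is not LCP, since Theorem \ref{main} with the roles exchanged would make $\nabla$ LCP. So each of the two connections is Ricci-flat or has holonomy $\mathrm U(n/2)$, and at least one is Ricci-flat. Let $g$ be the metric \eqref{cone} of a Ricci-flat one. This metric has special holonomy. By Theorem \ref{bfm}(a), the Lee form of the other connection is $\nabla^g$-parallel, so it equals $\lambda\,dt$ with $\lambda\ne0,1$. The cone over $(S,\lambda^2g_S)$ is then Ricci-flat or K\"ahler. In both cases $n-2$ is an eigenvalue of the Ricci tensor of $\lambda^2g_S$. By \eqref{cone} this gives $\lambda=-1$, and (2) holds.
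\end{proof}

Conversely, the data in (1), (2) and (3) always define Weyl connections with special holonomy. In case (4) we do not determine the pairs which occur.

\end{document}
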